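# How deep is the deepest scatter matrix? An asymptotically sharp centerpoint theorem for scatter halfspace depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Paindaveine and Van Bever proved that a smooth law on $\mathbb R^k$ has a deepest scatter matrix, and that its depth can be as small as order $k^{-1/4}$. We show that the worst-case maximal depth lies between $2/(k^2+k+2)$ and $2/(k^2-2)$. We find it exactly for $k\le3$, and we find a one-sided version exactly for every $k\ge6$. We also show that the amount of mass on a hyperplane at which deepest matrices can cease to exist is $(2+o(1))/k^2$, as is the worst-case breakdown point. With a relative tolerance $\varepsilon$ in the definition of depth, the worst case has order $k^{-2}+\varepsilon/k$.

## 1. Introduction

Let $X\sim P$ be a random vector in $\mathbb R^k$. For a positive semidefinite (PSD) matrix $\Sigma$, put
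$$
D^{\rm in}(\Sigma;P)=\inf_{u\ne0}P[(u'X)^2\le u'\Sigma u],\qquad
D^{\rm out}(\Sigma;P)=\inf_{u\ne0}P[(u'X)^2\ge u'\Sigma u].
$$
The *scatter halfspace depth* [Z, CGR, PVB] is $D=\min(D^{\rm in},D^{\rm out})$. Let $D^*(P)$ be its supremum over positive definite (PD) matrices. A PD matrix attaining $D^*(P)$ is a *deepest scatter matrix*. Put
$$
s(P)=\sup_{u\neq0}P[u'X=0],\qquad c_k=\inf\{D^*(P):s(P)=0\}.
$$
The constant $c_k$ is the scatter analogue of the centerpoint constant $1/(k+1)$ of location halfspace depth [R, DG].

In [PVB], $X$ is first centered at a location functional $T_P$. Our lower bounds apply to $X-T_P$ for any $T$. All our examples are centrally symmetric, so they have $T_P=0$ for every centro-equivariant $T$, including the Tukey median. We therefore omit $T$.

### Previous results

Our starting point is the following pair of results of Paindaveine and Van Bever.

* **[PVB, Theorem 4.3].** A deepest scatter matrix exists if some PD matrix has depth at least $\min(s(P),1-s(P))$. In particular, one exists if $s(P)=0$. No positive lower bound on its depth is given in that case. Their example of non-existence has $s(P)>1/2$.
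* **[PVB, Theorem 4.4].** For independent Cauchy marginals, $D^*(P)=\frac2\pi\arctan(k^{-1/4})$. Hence $c_k=O(k^{-1/4})$.

Nagy [N1] and Bočinec and Nagy [BN] extended the Cauchy computation to $\alpha$-symmetric laws. Nagy [N2] studied the geometry of the depth. Adrover and Ruiz [AR] showed that the deepest matrix has breakdown point $1/3$ at the Gaussian law with known location. I know of no previous example with maximal depth of smaller order than $1/k$. That order is obtained by concentrating mass near $\pm e_1,\dots,\pm e_k$.

In the other direction, Rado's centerpoint theorem [R], applied to $XX'$ in the space of symmetric matrices, gives a matrix of depth at least
$$
\gamma_k:=\frac{2}{k^2+k+2}.
$$
I regard this lower bound as folklore (compare [M]). It controls all halfspaces in a space of dimension $k(k+1)/2$. Scatter depth uses only the $(k-1)$-dimensional family of normals $uu'$, so one might expect the true order to be $1/k$. Our main result is that $\gamma_k$ is asymptotically sharp, including the constant.

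### New results

**Theorem 1 (centerpoint constant).**

(a) Every law $P$ admits a PSD matrix of depth at least $\gamma_k$. If $s(P)<\gamma_k$, a deepest scatter matrix exists and $D^*(P)\ge\gamma_k$.

(b) For every $k\ge2$, there is a centrally symmetric law with a compactly supported $C^\infty$ density for which every PSD matrix has depth at most $1/\lfloor (k^2-1)/2\rfloor$. Consequently,
$$
\boxed{\ \frac{2}{k^2+k+2}\ \le\ c_k\ \le\ \frac{2}{k^2-2}\ }
$$

(c) $c_1=1/2$, $c_2=1/4$ and $c_3=1/7$.

The concentration and shape depths of [PVB] have, by definition, the same supremum as scatter depth. The bounds on $c_k$ therefore hold for them too.

A one-sided version of the constant can be found exactly. Put $q_k=\binom k2+1$.

**Theorem 2 (exact one-sided constant).**

(a) If $0<\alpha\le\beta$ and $k\alpha+q_k\beta\le1$, every law admits a PSD matrix with $D^{\rm in}\ge\alpha$ and $D^{\rm out}\ge\beta$.

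(b) For every $k\ge6$,
$$
\inf_{P:\,s(P)=0}\ \ \sup_{\Sigma:\,D^{\rm in}(\Sigma;P)>0}D^{\rm out}(\Sigma;P)=\frac1{q_k}=\frac{2}{k^2-k+2}.
$$

The next theorem shows that the existence condition in Theorem 1(a) is also asymptotically optimal.

**Theorem 3 (existence threshold).** Let $s_k^*$ be the infimum of $s(P)$ over laws on $\mathbb R^k$ that have no deepest scatter matrix. For $k\ge7$,
$$
\frac2{k^2+k+2}\le s_k^*\le\frac2{k^2-3k+6}.
$$

Finally, we determine how the order $k^{-2}$ changes when a tolerance is allowed. Define
$$
D_\varepsilon(\Sigma;P)=\min\{D^{\rm in}((1+\varepsilon)\Sigma;P),\ D^{\rm out}((1-\varepsilon)\Sigma;P)\},
$$
and define $c_k(\varepsilon)$ like $c_k$, with $D_\varepsilon$ in place of $D$.

**Theorem 4 (depth with tolerance).** For all $k\ge1$ and $0\le\varepsilon\le1/4$,
$$
\max\Big\{\gamma_k,\ \frac{\varepsilon}{(1+\varepsilon)(k+1)}\Big\}\le c_k(\varepsilon)\le\max\Big\{\frac{72}{k^2},\ \frac{48\,\varepsilon}{k}\Big\}.
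$$

Section 7 gives the consequence for breakdown points. The exact value of $c_k$ for $k\ge4$ is not determined here; the ratio of our two bounds is $1+O(1/k)$.

## 2. Lower bounds and existence

For $\alpha,\beta\in(0,1)$ and $u\ne0$, put
$$
l_\alpha(u)=\min\{t\ge0:P[(u'X)^2\le t]\ge\alpha\},\qquad
h_\beta(u)=\max\{t\ge0:P[(u'X)^2\ge t]\ge\beta\}.
$$
A symmetric matrix $\Sigma$ is PSD with $D^{\rm in}\ge\alpha$ and $D^{\rm out}\ge\beta$ if and only if
$$
l_\alpha(u)\le u'\Sigma u\le h_\beta(u)\qquad\text{for all }u\neq0. \tag{1}
$$
The inequalities with $u=e_i$ and $u=e_i+e_j$ already confine $\Sigma$ to a compact set. In particular, the sets $\{D\ge\beta\}$ and $\{D^{\rm out}\ge\beta\}$ are compact convex subsets of the PSD cone.

**Proof of Theorem 2(a).** Suppose (1) has no solution. By compactness, some finite subsystem has none. Choose a minimal such subsystem. Say it consists of lower bounds in directions $u_1,\dots,u_p$ and upper bounds in directions $v_1,\dots,v_q$.

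Farkas' lemma gives weights $a_i,b_j$, all positive by minimality, such that
$$
G:=\sum_i a_iu_iu_i'=\sum_jb_jv_jv_j',\qquad \sum_ia_il_\alpha(u_i)>\sum_jb_jh_\beta(v_j). \tag{2}
$$
Let $r=\operatorname{rank}G$. Both the $u_i$ and the $v_j$ span the range of $G$, so $p\ge r$. The subsystem involves only the restriction of the quadratic form $\Sigma$ to this range. Such restrictions form a space of dimension $r(r+1)/2$. Helly's theorem and minimality therefore give
$$
p+q\le r(r+1)/2+1=r+q_r.
$$
Since $\alpha\le\beta$ and $r\le k$,
$$
p\alpha+q\beta\le r\alpha+(p+q-r)\beta\le r\alpha+q_r\beta\le1.
$$

Choose $l_i<l_\alpha(u_i)$ and $h_j>h_\beta(v_j)$ so that $\sum a_il_i>\sum b_jh_j$ still holds. Each event $\{(u_i'X)^2\le l_i\}$ has probability less than $\alpha$. Each event $\{(v_j'X)^2\ge h_j\}$ has probability less than $\beta$. Hence some point $x$ belongs to none of these events. By (2),
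$$
\sum a_il_i<x'Gx<\sum b_jh_j,
$$
a contradiction. ∎

**Proof of Theorem 1(a).** Take $\alpha=\beta=\gamma_k=1/(k+q_k)$ in Theorem 2(a). The level sets of $D$ at positive levels are nested and compact, so $D$ attains its maximum on the PSD cone. This maximum is at least $\gamma_k$.

If $\Sigma$ is singular, a direction in its kernel shows that $D^{\rm in}(\Sigma;P)\le s(P)$. Thus all maximizers are PD when $s(P)<\gamma_k$. ∎

## 3. From finite configurations to smooth laws

Let $x_1,\dots,x_M\in\mathbb R^k$, with $M\ge2$. Let $\mathrm{lo}(u)$ and $\mathrm{hi}(u)$ be the second smallest and second largest of the numbers $(u'x_j)^2$, counted with multiplicity.

An *$\eta$-smoothing* of the configuration is a law $M^{-1}\sum_jQ_j$, where each $Q_j$ is centrally symmetric and has a $C^\infty$ density supported within distance $\eta$ of $\{x_j,-x_j\}$.

**Lemma 5.** Let $P_n$ be $\eta_n$-smoothings with $\eta_n\to0$, and let $\Sigma_n$ be PSD.

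(i) If $D^{\rm out}(\Sigma_n;P_n)>1/M$ for all $n$, then $(\Sigma_n)$ is bounded and every limit point $\Sigma$ satisfies $u'\Sigma u\le\mathrm{hi}(u)$ for all $u$.

(ii) If $D^{\rm in}(\Sigma_n;P_n)>1/M$ for all $n$, then every limit point satisfies $u'\Sigma u\ge\mathrm{lo}(u)$ for all $u$.

*Proof.* Let $u$ be a unit vector. If $\sqrt{u'\Sigma_nu}>\sqrt{\mathrm{hi}(u)}+\eta_n$, at most one $Q_j$ charges $\{x:(u'x)^2\ge u'\Sigma_nu\}$. This set then has probability at most $1/M$, which proves (i).

Likewise, if $\sqrt{u'\Sigma_nu}<\sqrt{\mathrm{lo}(u)}-\eta_n$, at most one $Q_j$ charges $\{x:(u'x)^2\le u'\Sigma_nu\}$. This proves (ii). ∎

For $0\le\varepsilon<1$, call the configuration an *$\varepsilon$-obstruction* if no PSD matrix satisfies
$$
\frac{\mathrm{lo}(u)}{1+\varepsilon}\le u'\Sigma u\le\frac{\mathrm{hi}(u)}{1-\varepsilon}\qquad\text{for all }u. \tag{3}
$$
Applying Lemma 5 to $(1-\varepsilon)\Sigma_n$ and $(1+\varepsilon)\Sigma_n$ gives the following.

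**Corollary 6.** For sufficiently small $\eta$, every $\eta$-smoothing $P$ of an $M$-point $\varepsilon$-obstruction satisfies $D_\varepsilon(\Sigma;P)\le1/M$ for all PSD $\Sigma$.

Given a PSD matrix $\Sigma$, let $L$ be the linear functional on quadratic forms defined by $L(x_ix_j)=\Sigma_{ij}$. Here and below, $x_i$ denotes a coordinate. For a linear form $f(x)=u'x$, we have $L(f^2)=u'\Sigma u\ge0$. When $\varepsilon=0$, condition (3) gives two rules:

* If $f^2\le c$ at all but at most one point of the configuration, then $L(f^2)\le c$.
* If $f^2\ge c$ at all but at most one point of the configuration, then $L(f^2)\ge c$.

## 4. The extremal configurations

### Proof of Theorem 1(b)

The case $k=2$ is trivial. Let $n=k-1\ge2$, use coordinates $(t,z_1,\dots,z_n)$, and put $S=\sum_{i=1}^n z_i$. Fix a matching of $\{1,\dots,n\}$ with $\lfloor n/2\rfloor$ edges. Take the points with $t=1$ and with $z$ equal to one of
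$$
e_i+e_j\quad(i<j),\qquad e_i,\qquad \tfrac12(e_i+e_j)\quad(\{i,j\}\text{ in the matching}).
$$
Their number is
$$
\binom n2+n+\Big\lfloor\frac n2\Big\rfloor=\Big\lfloor\frac{k^2-1}2\Big\rfloor.
$$
By Corollary 6, it suffices to show that they form a $0$-obstruction. Suppose $\Sigma$ satisfies (3) with $\varepsilon=0$. Then $L(t^2)=1$. For a linear form $f$, put
$$
\Delta(f)=L(f^2-tf)=\tfrac14\big(L((t-2f)^2)-1\big).
$$

**Step 1: $L$ is diagonal in a suitable basis.** Applying the two rules to forms $t-2f$ gives three facts.

* The form $z_i+z_j$ lies in $[0,1]$ at every point except $e_i+e_j$. Hence $\Delta(z_i+z_j)\le0$.
* The form $z_i$ lies in $[0,1]$ at every point, and in $\{0,1\}$ at all but at most one. Hence $\Delta(z_i)=0$.
* The form $S$ lies in $\{1,2\}$ at every point. Hence $\Delta(S)\ge0$.

Expanding the squares gives
$$
\sum_{i<j}\Delta(z_i+z_j)=(n-2)\sum_i\Delta(z_i)+\Delta(S).
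$$
So every term in this identity vanishes. It follows that
$$
L(z_iz_j)=0\quad(i\ne j),\qquad L(z_i^2)=L(tz_i).
$$
Put $z_0=t-S$. Then $L(z_0z_i)=0$ for $i\ge1$ as well. The numbers $w_i=L(z_i^2)$, $0\le i\le n$, are nonnegative. Since $t=\sum_{i=0}^nz_i$, they sum to $L(t^2)=1$.

**Step 2: no such diagonal functional is possible.** For $1\le r\le n$, let $r^*$ be the partner of $r$ in the matching, and put
$$
g_r=2t-S+z_r-z_{r^*}.
$$
If $r$ is unmatched, read $z_{r^*}$ and $w_{r^*}$ as $0$.

At the points $e_i+e_j$, the form $g_r$ takes values in $\{-1,0,1\}$. At $e_j$ with $j\ne r$, it equals $0$ or $1$. At every midpoint, it equals $1$. Thus $g_r^2\le1$ except at $e_r$, and so $L(g_r^2)\le1$.

On the other hand, $g_r=2z_0+S+z_r-z_{r^*}$. By Step 1,
$$
L(g_r^2)=1+3w_0+3w_r-w_{r^*}.
$$
Summing over $r$ gives
$$
n\ge\sum_{r=1}^nL(g_r^2)\ge n+3nw_0+2\sum_{r=1}^nw_r\ge n+2,
$$
a contradiction. ∎

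### Proof of Theorem 1(c)

The stated values are $\gamma_1,\gamma_2,\gamma_3$. It therefore suffices to give $0$-obstructions with $2$, $4$ and $7$ points.

For $k=1$, take the points $1$ and $2$. Then $\mathrm{lo}(1)=4>1=\mathrm{hi}(1)$.

For $k=2$, take $(1,1),(1,-1),(1,0),(0,1)$. The rules give $L(x_i^2)\ge1$ and $L((x_1\pm x_2)^2)\le1$. This contradicts
$$
(x_1+x_2)^2+(x_1-x_2)^2=2x_1^2+2x_2^2.
$$

For $k=3$, take $(1,1,1)$ and all permutations of $(1,1,0)$ and $(1,1,-1)$. Put $S=x_1+x_2+x_3$. The rules give $L(x_i^2)\ge1$, $L(S^2)\le4$ and $L((3x_i-S)^2)\le4$. Applying $L$ to
$$
\sum_i(3x_i-S)^2+3S^2=9\sum_ix_i^2
$$
gives $24\ge27$, a contradiction. ∎

### Proof of Theorem 2(b)

Put
$$
\Omega_k=\{x\in\mathbb R^k:|x_i|\ge1\text{ for all }i\},\qquad
\mathcal C_k=\{\Sigma\text{ PSD}:\Sigma_{ii}\ge1\text{ for all }i\}.
$$

**Proposition 7.** For $k\ge6$, there is a centrally symmetric law $P$, with a $C^\infty$ density supported in $\Omega_k$, such that $D^{\rm out}(\Sigma;P)\le1/q_k$ for all $\Sigma\in\mathcal C_k$.

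*Proof.* Take the $q_k$ points
$$
\mathbf 1=(1,\dots,1),\qquad x^{ij}=\mathbf 1-2e_i-2e_j\quad(i<j).
$$
The points $x^{ij}$ are an affine copy of the classical two-distance set $\{e_i+e_j\}$. Consider the linear forms
$$
t=\frac{x_1+\dots+x_k}{k-4},\qquad f_{ij}=x_i+x_j-t.
$$
The form $t$ equals $1$ at every point except $\mathbf 1$. At $x^{ab}$, the form $f_{ij}$ equals $1$, $-1$ or $-3$ according as $\{a,b\}\cap\{i,j\}$ has $0$, $1$ or $2$ elements. At $\mathbf 1$, it equals $(k-8)/(k-4)\in[-1,1]$.

Suppose $\Sigma\in\mathcal C_k$ satisfies $u'\Sigma u\le\mathrm{hi}(u)$ for all $u$. Then $L(t^2)\le1$ and $L(f_{ij}^2)\le1$. Expanding the squares gives
$$
\sum_{i<j}f_{ij}^2+\frac{k^2-3k-16}{2}\,t^2=(k-2)\sum_ix_i^2 .
$$
The coefficient of $t^2$ is positive for $k\ge6$. Applying $L$ therefore gives $k(k-2)-8\ge k(k-2)$, so no such $\Sigma$ exists.

The set $\mathcal C_k$ is closed. By Lemma 5(i), every $\eta$-smoothing with $\eta$ small satisfies the required bound. All the points lie in $\{\pm1\}^k$, so we can choose the smoothing to be supported in $\Omega_k$. ∎

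For this law, $D^{\rm in}(\Sigma;P)>0$ forces $\Sigma\in\mathcal C_k$. This gives the upper bound in Theorem 2(b). For the lower bound, take any $0<\beta<1/q_k$ and apply Theorem 2(a) with $\alpha=\min\{\beta,(1-q_k\beta)/k\}$. ∎

## 5. The existence threshold: proof of Theorem 3

The lower bound is Theorem 1(a). For the upper bound, we start from Proposition 7 in dimension $m=k-1\ge6$ and add a coordinate in a way that forces the optimum to be singular.

We write $D^{\rm out}(\Sigma;Z)$ for the outer depth under the law of $Z$. Call $Z$ *regular* if it has a density and the support of $|u'Z|$ is an interval for every $u\ne0$.

For regular $Z$, the function $F(u,t)=\Pr[(u'Z)^2\ge t]$ is jointly continuous on $\{u\ne0,\ t\ge0\}$. It is strictly decreasing in $t$ wherever its value lies in $(0,1)$. For $\beta\in(0,1)$, this and compactness of the unit sphere give the following facts.

* $D^{\rm out}(\cdot\,;Z)$ is continuous on the PSD cone, and the infimum defining it is attained.
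* $h_\beta(u)$ is the unique solution of $F(u,t)=\beta$. It is positive, continuous in $u$, and strictly decreasing in $\beta$.
* $D^{\rm out}(\Sigma;Z)>\beta$ if and only if $u'\Sigma u<h_\beta(u)$ for all unit $u$.

**Step 1: the first $m$ coordinates.** Fix $\delta\in(0,1/2)$. Mix the law of Proposition 7 with weight $\delta$ of a symmetric density that is positive exactly on $\Omega_m$. This gives a centrally symmetric vector $Y$ with support $\Omega_m$ such that
$$
b:=\sup_{A\in\mathcal C_m}D^{\rm out}(A;Y)\le 1/q_m+\delta<1.
$$
The image of $\Omega_m$ under $y\mapsto|u'y|$ is $[\|u\|,\infty)$ if $u$ has exactly one nonzero entry, and $[0,\infty)$ if it has more. So $Y$ is regular and $D^{\rm out}(I_m;Y)>0$. Hence $b>0$, and the maximizers form a nonempty compact convex set $\mathcal K\subset\mathcal C_m$.

Choose $A_1$ in the relative interior of $\mathcal K$. There is a unit vector $v$ with
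$$
v'A_1v=h_b^Y(v)=:\tau^2,\qquad\tau>0.
$$
The linear function $A\mapsto v'Av$ is at most $\tau^2$ on $\mathcal K$ and attains this value at a relative interior point. Therefore
$$
v'Av=\tau^2\qquad\text{for all }A\in\mathcal K. \tag{4}
$$

**Step 2: the last coordinate.** Let $\xi$ be uniform on $[-1,1]$ and independent of $Y$. Put
$$
g(y)=\max\{\tau-|v'y|,\ 2(|v'y|-\tau)\},\qquad W=\xi g(Y),\qquad Z=(Y,W).
$$
Since $g(Y)>0$ almost surely, $Z$ has a density. Its law is invariant under $Z\mapsto-Z$ and under $W\mapsto-W$.

The support of $Z$ is the union of the segments $\{y\}\times[-g(y),g(y)]$ over $y\in\Omega_m$. Its image under $(y,w)\mapsto|u'y+\lambda w|$ contains the interval $\{|u'y|:y\in\Omega_m\}$ and is a union of intervals meeting that interval. So the image is connected, and $Z$ is regular.

If $|v'Y|<\tau$, then $|v'Y+W|<\tau$ almost surely. If $|v'Y|>\tau$, then $|v'Y+W|<\tau$ with positive conditional probability. Thus
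$$
\Pr[|v'Y+W|\ge\tau]<\Pr[|v'Y|\ge\tau]=b. \tag{5}
$$

Write $A\oplus0$ for $A$ bordered by a zero row and column, and put
$$
a=\sup_{A\in\mathcal C_m}D^{\rm out}(A\oplus0;Z).
$$
For $A=I_m$, every directional probability is positive, so $a>0$. By compactness, the supremum is attained at some $A_0$.

Directions $(u,0)$ show that $a\le D^{\rm out}(A_0;Y)\le b$. If $a=b$, then $A_0\in\mathcal K$, and (4) and (5) give a contradiction in direction $(v,1)$. Hence $0<a<b$. From now on, write $h=h_a^Z$.

**Step 3: no PD matrix $\Sigma$ with upper-left block $A\in\mathcal C_m$ has $D^{\rm out}(\Sigma;Z)\ge a$.** Suppose one does. Since $h(u,\lambda)=h(u,-\lambda)$, averaging the constraints in these two directions gives
$$
u'Au+\Sigma_{kk}\lambda^2\le h(u,\lambda),\qquad\text{with }\Sigma_{kk}>0. \tag{6}
$$
Since $a<b$, we have $u'A_1u\le h_b^Y(u)<h(u,0)$ for all unit $u$. By continuity and compactness, there is $\rho>0$ such that $u'A_1u<h(u,\lambda)$ for all unit vectors $(u,\lambda)$ with $|\lambda|\le\rho$.

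Let $A_\theta=(1-\theta)A+\theta A_1\in\mathcal C_m$, where $0<\theta<1$ and $\theta\|A_1\|_{\rm op}<\Sigma_{kk}\rho^2$. For unit vectors with $|\lambda|\le\rho$, the choice of $\rho$ and (6) give $u'A_\theta u<h(u,\lambda)$. For $|\lambda|>\rho$, (6) gives
$$
u'A_\theta u\le h(u,\lambda)-\Sigma_{kk}\rho^2+\theta\|A_1\|_{\rm op}<h(u,\lambda).
$$
Hence $D^{\rm out}(A_\theta\oplus0;Z)>a$, contrary to the definition of $a$.

**Step 4: the counterexample.** Let $U$ be uniform on the unit ball of $\mathbb R^m$, and put $V=(A_0^{1/2}U,0)$. For every $\zeta=(u,\lambda)\ne0$,
$$
(\zeta'V)^2\le u'A_0u\le h(\zeta). \tag{7}
$$
Define
$$
P=\frac{\mathrm{Law}(Z)+a\,\mathrm{Law}(V)}{1+a},\qquad s=\frac a{1+a}.
$$
This law is centrally symmetric. Also $s(P)=s$, because $Z$ has a density and $V$ lies in a hyperplane through the origin.

We claim that every PD matrix $\Sigma$ has $D(\Sigma;P)<s$. There are two cases.

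* Suppose $\Sigma_{ii}<1$ for some $i\le m$. The slab $\{x_i^2\le\Sigma_{ii}\}$ carries no mass of $Z$. It also misses a positive part of the mass of $V$, because $(A_0)_{ii}\ge1$. So $D^{\rm in}(\Sigma;P)<s$.
* Otherwise, Step 3 gives a direction $\zeta$ with $\zeta'\Sigma\zeta>h(\zeta)$. The set $\{(\zeta'x)^2\ge\zeta'\Sigma\zeta\}$ has probability less than $a$ under $Z$. By (7), it has probability zero under $V$. So $D^{\rm out}(\Sigma;P)<s$.

Now consider the PD matrices $\Sigma_\eta=(A_0\oplus0)+\eta I_k$. By (7), $D^{\rm in}(\Sigma_\eta;P)\ge s$. Moreover,
$$
D^{\rm out}(\Sigma_\eta;P)\ge\frac{D^{\rm out}(\Sigma_\eta;Z)}{1+a}\longrightarrow s\qquad(\eta\downarrow0).
$$
So $D^*(P)=s$, and this supremum is not attained.

Finally, $a\le1/q_{k-1}+\delta$. Letting $\delta\downarrow0$ gives
$$
s_k^*\le\frac1{q_{k-1}+1}=\frac2{k^2-3k+6}.\qquad∎
$$

## 6. Depth with tolerance: proof of Theorem 4

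**Lower bound.** Since $D_\varepsilon\ge D$, we have $c_k(\varepsilon)\ge\gamma_k$.

For the other bound, we use the existence theorem for the Cauchy M-functional of scatter ([KT] for samples; [DSW] and [DPS, Section 4] in general). It states the following. If $P(H)<(1+\dim H)/(1+k)$ for every proper linear subspace $H$, then some PD matrix $\Sigma$ satisfies
$$
\Sigma=E[wXX'],\qquad w=\frac{k+1}{1+X'\Sigma^{-1}X}.
$$
The hypothesis holds when $s(P)=0$.

Multiplying by $\Sigma^{-1}$ and taking traces gives $E[wX'\Sigma^{-1}X]=k$, hence $Ew=1$. Fix $u\ne0$ and put $R=(u'X)^2/(u'\Sigma u)$. Then $E[wR]=1$. By Cauchy–Schwarz, $R\le X'\Sigma^{-1}X$, so both $w$ and $wR$ are at most $k+1$. Therefore
$$
\varepsilon=E[w(R-1+\varepsilon)]\le(k+1)\,P[R\ge1-\varepsilon]
$$
and
$$
\varepsilon=E[w(1+\varepsilon-R)]\le(1+\varepsilon)(k+1)\,P[R\le1+\varepsilon].
$$
This proves the lower bound.

**Upper bound.** The construction is modelled on de Caen's equiangular lines [dC]. The bound is trivial for $k\le5$, so assume $k\ge6$.

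Let $d\ge4$ be the largest power of $4$ with $3d/2\le k$. Then $d>k/6$. Let $m\ge1$ be the largest power of $2$ with $m\le d/2$ and $4m\varepsilon\le1$. Then either $m=d/2$ or $8m\varepsilon>1$.

For $d$ a power of $4$, there are $d/2+1$ mutually unbiased orthonormal bases of $\mathbb R^d$ [CS, CCKS]. That is, vectors from different bases have inner product $\pm d^{-1/2}$. Rotate one of them to the standard basis, and let $B_1,\dots,B_m$ be $m$ of the others. Let $H_1,\dots,H_m\in\{\pm1\}^m$ be the columns of a Hadamard matrix.

In coordinates $(y,z)\in\mathbb R^d\times\mathbb R^m$, take the $md$ points
$$
(\sqrt d\,b,\ H_j),\qquad 1\le j\le m,\quad b\in B_j.
$$
All their coordinates are $\pm1$. Since $d+m\le k$, we can regard them as points of $\mathbb R^k$ by appending zeros.

For $b\in B_j$, define
$$
f^\pm_{j,b}=b'y\pm H_j'z/m.
$$
Both forms have absolute value $1$ at every point except the one indexed by $(j,b)$. Indeed, at a point with a different index $j$, the first term is $\pm1$ and the second is zero. At another point with the same $j$, the first term is zero and the second is $\pm1$. Orthogonality also gives
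$$
\frac12\sum_{j,b,\pm}(f^\pm_{j,b})^2=m\|y\|^2+\frac dm\|z\|^2.
$$
If (3) held, applying $L$ to this identity would give
$$
\frac{md}{1-\varepsilon}\ge\frac{md+d}{1+\varepsilon},
$$
that is, $(2m+1)\varepsilon\ge1$. This contradicts $4m\varepsilon\le1$.

The configuration is therefore an $\varepsilon$-obstruction. By Corollary 6,
$$
c_k(\varepsilon)\le\frac1{md}\le\max\Big\{\frac2{d^2},\frac{8\varepsilon}d\Big\}\le\max\Big\{\frac{72}{k^2},\frac{48\varepsilon}k\Big\}.\qquad∎
$$

## 7. The worst-case breakdown point

In this section the location is known and equal to $0$, as in [AR]. For $s(P)=0$, define the breakdown point $\varepsilon^*(P)$ of the set of deepest matrices as follows. It is the supremum of those $\varepsilon$ for which a single compact subset of the PD cone contains all PSD maximizers of
$$
D(\,\cdot\,;(1-\varepsilon')P+\varepsilon'Q)
$$
for all laws $Q$ and all $\varepsilon'\le\varepsilon$.

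**Corollary 8.** For $k\ge6$,
$$
\frac2{k^2+k+4}\le\inf_{P:\,s(P)=0}\varepsilon^*(P)\le\frac2{k^2-k+4}.
$$

By comparison, the Tukey median has breakdown point at least $1/(k+1)$ for data in general position [DG].

*Proof.* The lower bound follows the argument of [DG]. For $P_\varepsilon=(1-\varepsilon)P+\varepsilon Q$,
$$
(1-\varepsilon)D(\Sigma;P)\le D(\Sigma;P_\varepsilon)\le(1-\varepsilon)D(\Sigma;P)+\varepsilon.
$$
Every maximizer $\Sigma$ for $P_\varepsilon$ therefore satisfies $D(\Sigma;P)\ge\gamma_k-\varepsilon/(1-\varepsilon)$. This level is positive when $\varepsilon<2/(k^2+k+4)$. The corresponding level set is compact, and it consists of PD matrices because $s(P)=0$.

For the upper bound, take $P$ from Proposition 7, let $Q$ be the point mass at $0$, and let $\varepsilon=1/(q_k+1)$. A PSD matrix outside $\mathcal C_k$ has $D^{\rm in}(\cdot\,;P_\varepsilon)\le\varepsilon$.

For $\Sigma\in\mathcal C_k$, some direction $u$ has $P[(u'X)^2\ge u'\Sigma u]\le1/q_k$. This forces $u'\Sigma u>0$, so the atom at $0$ contributes nothing in that direction. Hence $D^{\rm out}(\Sigma;P_\varepsilon)\le(1-\varepsilon)/q_k=\varepsilon$.

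Thus no matrix has depth greater than $\varepsilon$. However, $D^{\rm in}(\eta I_k;P_\varepsilon)\ge\varepsilon$ for all $\eta>0$, and $D^{\rm out}(\eta I_k;P_\varepsilon)\to1-\varepsilon>\varepsilon$ as $\eta\downarrow0$. So $\eta I_k$ is deepest for every sufficiently small $\eta>0$. These matrices lie in no compact subset of the PD cone. ∎
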